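\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Lo}{\mathsf{Lo}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\Pre}{\mathsf{Pre}^*}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\LTL}{\textsf{LTL}}

\title{Non-resonant and robust stochastic timed automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a stochastic timed automaton, delays and edges are drawn at random.
Almost-sure model checking is known to be decidable for single-clock and for
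weak reactive automata, and the general case was left open. We solve it for
generic timing constants, and in the robust semantics. Suppose that
transitions occur at a bounded rate, and that the bounds of an automaton with
$k$ clocks satisfy no unbalanced integer relation with $O(k^2)$ terms. Then
almost all runs are fair. Almost-sure model checking is \PSPACE-complete for
such automata, with any number of clocks and with deadlines, and probabilities
can be approximated. The excluded constants lie in finitely many hyperplanes.
We then consider strongly non-Zeno automata with arbitrary integer constants,
whose guards are enlarged by a rational $\delta>0$. We prove that the
almost-sure verdict is the same for all $\delta$ below an explicit threshold,
and that computing it is \PSPACE-complete. In both results the verdict does not
depend on the distributions, as long as their densities obey simple bounds.
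\end{abstract}

\section{Introduction}

\subsection*{Timed automata with random delays.}
Timed automata~\cite{AD94} describe systems with hard timing constraints.
Stochastic timed automata, studied by Bertrand, Bouyer, Brihaye, Menet, Baier,
Gr\"o{\ss}er and Jurdzi\'nski~\cite{BBB14}, replace their non-determinism by
chance. In each state a delay is drawn among those that enable an edge, and
then an enabled edge is drawn. The basic question is whether a property holds
with probability~$1$.

That paper answers the question by inspecting a finite graph, the \emph{thick
graph}, and shows that the answer is correct when almost all runs are fair. It
proves fairness for automata with one clock, and for weak reactive automata,
which regularly get a chance to wait longer than all their constants. It also
gives a two-clock automaton that is not almost-surely fair, and it leaves
decidability open in general, even for reachability. The automata that remain
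uncovered include the typical real-time ones, with several clocks and with a
deadline pending at all times.

\subsection*{Overview of the contributions.}
We show that such automata can be verified, unless their constants are in
exceptional position. Throughout, the distributions are \emph{regular}, meaning
that their densities obey simple bounds. Uniform and exponential distributions
qualify.

Our first result concerns the exact semantics. A \emph{resonance} of an
automaton with $k$ clocks is an integer relation between its upper and lower
bounds, with at most $(k+1)(4k+5)$ terms, which is destroyed by widening all
guards. We prove that \emph{every non-resonant automaton with a bounded
transition rate is almost-surely fair} (Theorem~\ref{thm:fair}). Neither
hypothesis can be dropped. The rate is bounded in all strongly non-Zeno automata
and all reactive automata, and resonant constants lie in finitely many
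hyperplanes. For these automata we obtain \PSPACE-completeness of almost-sure
model checking against \LTL{} and deterministic timed automata, and an
approximation algorithm for probabilities.

Our second result makes no assumption on the constants. Robustness was an
initial motivation for the model, and the usual way to express imprecision is to
enlarge all guards by some $\delta>0$. We prove that \emph{for every strongly
non-Zeno automaton, the almost-sure verdict is constant for all rational
$\delta$ below an explicit, exponentially small threshold}
(Theorem~\ref{thm:robust}). The robust almost-sure model-checking problem is
therefore decidable, and we show that it is \PSPACE-complete.

We do not settle the exact problem for resonant automata.

\subsection*{Resonance: where unfairness comes from.}
In the unfair example of~\cite{BBB14}, two clocks are driven with the same
period. Their offset determines a window in which some edge can be taken, and
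this window shrinks so fast that the edge is abandoned. We show that, at a
bounded rate, unfairness always needs a coincidence of this kind. An event
confined to a very short window is tied to two earlier events, to one by an
upper bound and to the other by a lower bound. A counting argument shows that
such ties die out within $2k+1$ generations, unless there is a resonance. Once
they have died out, events fall in general position, and fairness follows.

\subsection*{Related work.}
The classes of~\cite{BBB14} were revisited in~\cite{BBBC18} using
decisiveness~\cite{ABM07}, which yields approximation algorithms for them. The
same approach applies to stochastic hybrid systems with a strong reset on every
cycle~\cite{BBRRV20}. Our class needs no such resets. It contains the reactive
automata with regular distributions. It is incomparable with the single-clock
and weak reactive classes, which allow punctual delays.

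Deriving fairness from recurrent visits to states whose clock values are well
separated is an idea of Alur, Courcoubetis and Dill~\cite{ACD91} for generalised
semi-Markov processes. Br\'azdil, Kr\v{c}\'al, K\v{r}et\'insk\'y and
\v{R}eh\'ak~\cite{BKKR11} showed that it fails with two fixed-delay events, and
established it under restrictions on such events. The last step of our fairness
proof is that argument. The new part is to reach separated states when two
different clocks can confine a delay to an arbitrarily short window.

Guard enlargement goes back to Puri~\cite{Pur00}. Robust model checking is known
to be decidable for safety~\cite{DDMR08} and for linear-time
properties~\cite{BMR06}. Bouyer, Markey and Sankur~\cite{BMS11} compute a
threshold on $\delta$ for such properties by a pumping argument. These results
ask whether a bad run exists, which is monotone in $\delta$. An almost-sure
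verdict depends on bottom components, and is not monotone. Our
Lemma~\ref{lem:forget} builds on Puri's idea of drifting along a cycle and on
pumping, but it keeps both ends of a run exact. It uses
digitisation~\cite{HMP92} and corner points~\cite{BBL08}, and is related in
spirit to the forgetful cycles of~\cite{BA11}. Randomly perturbed delays chosen
by a controller are studied in~\cite{ORS14}, in a different model.

That noise can make verification possible is a theme of Fr\"anzle~\cite{Fra99}.
Braverman, Grigo and Rojas~\cite{BGR12} prove that the ergodic measures of
noisy computable maps are computable for almost every noise level. In our setting the
exceptional levels form an explicit finite set.

\subsection*{Organisation.}
Section~\ref{sec:prelim} fixes the model, and Section~\ref{sec:res} introduces
our two hypotheses. Section~\ref{sec:fair} proves almost-sure fairness,
Section~\ref{sec:robust} treats small enlargements, and Section~\ref{sec:algo}
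derives the algorithms. Three technical proofs are given in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Timed automata}
A \emph{timed automaton} $\A$ has a finite set $L$ of labelled locations, a set
$X$ of $k\ge1$ clocks, and finitely many edges $(\ell,g,Y,\ell')$. The edge
resets the clocks in $Y$. Its guard $g$ is a conjunction of constraints
$x\sim c$ with $c\in\mathbb{Q}_{\ge0}$ written in binary. A constraint is a
\emph{lower bound}, an \emph{upper bound}, or both if it is an equality. We omit
invariants, since they can be moved into the guards.

A \emph{state} is a pair $s=(\ell,v)$ of a location and a clock valuation. We
treat $0$ as an extra clock, with $v(0)=0$. In the initial state $s_0$ all
clocks are zero. We write $I(s)$ for the set of delays after which some edge is
enabled from $s$.

A state with no such delay is \emph{blocked}. Perturbing constants may create
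blocked states, so we allow them. From a blocked state the automaton moves to a
sink, which has its own label and loops forever. In blocked states and in the
sink we put $I(s)=\mathbb{R}_+$, and delays are exponential with rate~$1$.

A change of time unit makes all constants integers. We then write $M\ge1$ for an
integer that bounds them. Regions~\cite{AD94} are always taken with respect to
such a unit, and $[s]$ is the region of $s$, location included.

Consider a finite run from $s=(\ell,v)$ with delays $\tau_1,\dots,\tau_n$. It
has $k+1$ \emph{initial points}: the point $0$ at time $t_0=0$, and for each
clock $x$ a point $p_x$ at time $-v(x)$. Its other points are the \emph{events}
$i=1,\dots,n$, at times $t_i=\tau_1+\dots+\tau_i$. The \emph{reset point} of $x$
at position $i$ is the last event up to $i$ that resets $x$, or $p_x$ if there
is none. Each guard thus bounds differences between times of points. We write
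$\|t\|$ for the distance from $t$ to the nearest integer.

\subsection{The probabilistic semantics}
In state $s$, a delay is drawn from a probability measure $\mu_s$ on $I(s)$,
depending measurably on $s$. An enabled edge is then drawn according to fixed
positive weights~\cite{BBB14}. Let $\lambda$ denote Lebesgue measure.

\begin{defi}
The distributions are \emph{regular} if, whenever $\lambda(I(s))>0$, the measure
$\mu_s$ has a density $\mu'_s$, and for every $D$ there is a constant $C$,
independent of $s$, such that
\[
\frac1C\;\le\;\mu'_s(\tau)\;\le\;\frac{C}{\min(1,\lambda(I(s)))}
\qquad\text{for all }\tau\in I(s)\cap[0,D].
\]
\end{defi}

We assume regularity throughout. The \emph{standard} distributions are uniform
when $I(s)$ is bounded. Otherwise they are exponential, conditioned on $I(s)$,
with a rational rate depending on the location. They are regular, since $I(s)$
is either contained in $[0,M]$ or contains $(M,\infty)$.

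A state is \emph{typical} if $v(x)-v(y)$ is zero or irrational for all
$x,y\in X\cup\{0\}$. The initial state is typical. If $s$ is typical and
$\lambda(I(s))>0$, the next state is almost surely typical.

\subsection{The thick graph and fairness}
Let $e$ be an edge enabled in a region $r$, and suppose that the delays leading
from $s$ into $r$ form an interval of positive length. This condition depends
only on $[s]$. It defines a \emph{thick edge} from $[s]$ to the region obtained
from $r$ by taking $e$. Regions and thick edges form the \emph{thick graph}. On
states with $\lambda(I(s))>0$ this is the definition of~\cite{BBB14}. A state is
\emph{reachable} if its region is reachable from $[s_0]$ in this graph. BSCC
stands for bottom strongly connected component.

A run is \emph{fair} if it takes infinitely often each thick edge whose source
it visits infinitely often.

\subsection{Specifications}
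A \emph{specification} $\B$ is a complete deterministic Muller timed automaton
that reads the delays and labels of a run. It is \emph{untimed} if it has no
clock. Untimed specifications express all $\omega$-regular properties, and hence
\LTL. In the product $\A\ltimes\B$, the automaton $\B$ only observes, so delays
have the same law as in $\A$. A BSCC of the thick graph of the product is
\emph{accepting} if its set of $\B$-locations satisfies the Muller condition.

\section{Resonances and transition rates}\label{sec:res}

\subsection{Resonances}
Only the bounds that mark an end of $I(s)$ will matter. Let $\Lo$ and $\Up$ be
sets of constants of $\A$, with $0\notin\Lo$. They \emph{delimit} $\A$ if, for
every state $s=(\ell,v)$, every connected component of the closure of $I(s)$ has
\begin{itemize}[nosep]
\item left end $0$, or $l-v(y)$ for some $l\in\Lo$ and $y\in X$;
\item right end $\infty$, or $u-v(x)$ for some $u\in\Up$ and $x\in X$.
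\end{itemize}
The set of all positive lower bounds and the set of all upper bounds always
delimit $\A$.

\begin{defi}
Let $N_k=(k+1)(4k+5)$. A \emph{resonance} is a family of integers
$(a_u)_{u\in\Up}$, $(b_l)_{l\in\Lo}$ such that
\[
\sum_u a_u\,u=\sum_l b_l\,l,\qquad
\sum_u a_u+\sum_l b_l\ne0,\qquad
\sum_u|a_u|+\sum_l|b_l|\le N_k .
\]
The automaton is \emph{non-resonant} if it is delimited by sets that have no
resonance.
\end{defi}

\begin{exa}
An equality $u=l$ is a resonance, and so is $u=0$. Complementary guards $x\le c$
and $x>c$ out of the same location do not mark an end of $I(s)$. A
\emph{reactive} automaton, where always $I(s)=\mathbb{R}_+$, is delimited by
empty sets and is therefore non-resonant.
\end{exa}

Let $\A$ have integer constants, and let $\delta\in(0,1)$ be rational. The
\emph{enlargement} $\A_\delta$ replaces each upper bound $u$ on a clock $x$ by
$x<u+\delta$, replaces each lower bound $l\ge1$ by $x>l-\delta$, and drops lower
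bounds equal to $0$. We write $\A_{\delta,\eta}$ for $\A_\delta$ with one more
clock, used to require every delay to exceed a rational $\eta>0$.

\begin{prop}\label{prop:generic}\leavevmode
\begin{enumerate}[label=(\roman*),nosep]
\item Treat the $d$ bounds occurring in $\A$ as separate positive variables. The
values that make $\A$ resonant lie in at most $(2N_k+1)^d$ hyperplanes. If each
bound is drawn independently and uniformly from a set of $R$ positive rationals,
then $\A$ is resonant with probability at most $(2N_k+1)^d/R$.
\item If $\A$ has integer constants and the reduced denominator of $\delta$
exceeds $N_k$, then $\A_\delta$ is non-resonant.
\item If $\A$ has integer constants and $N_{k+1}\delta<\eta<1/N_{k+1}$, then
$\A_{\delta,\eta}$ is non-resonant.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Each non-zero coefficient vector defines a hyperplane, which is hit with
probability at most $1/R$.

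(ii) A resonance of $\A_\delta$ makes $m\delta$ an integer, where
$m=\sum a_u+\sum b_l$ and $0<|m|\le N_k$.

(iii) Let $b$ be the coefficient of $\eta$ in a resonance, and $m$ the sum of the
other coefficients. Then $m\delta-b\eta$ is an integer of absolute value less
than $1$, so $m\delta=b\eta$. As $|m\delta|<\eta$, this forces $b=m=0$,
contradicting $m+b\ne0$.
\end{proof}

Thus only finitely many enlargements of a given automaton are resonant. With two
clocks, every $\delta\le1/40$ is non-resonant.

\subsection{Bounded rates}
\begin{defi}
The automaton has a \emph{bounded rate} if there are $H_0\in\mathbb{N}$ and
$c,p>0$ such that $\Prob_s(t_{H_0}\ge c)\ge p$ for every reachable typical
state~$s$.
\end{defi}

This has a syntactic sufficient condition. A cycle of $\A$ is \emph{slow} if it
resets some clock and also bounds that clock from below by a positive constant.
The automaton is \emph{strongly non-Zeno}~\cite{AMPS98} if all cycles outside
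the sink are slow. It is \emph{progressive} if every cycle is slow or visits a
location that has an outgoing edge without upper bounds. Strongly non-Zeno
automata, reactive automata and all automata $\A_{\delta,\eta}$ are progressive.

\begin{lem}\label{lem:rate}
Let $P=(k+1)|L|$, and let $c$ be the least positive lower bound. A run of $P$
edges whose cycles are all slow lasts at least $c$. Progressive automata have a
bounded rate.
\end{lem}

\begin{proof}
Cut the run into $k+1$ blocks of $|L|$ edges. Each block contains a slow cycle,
and two of these cycles are slow because of the same clock. That clock is reset
in the earlier one and is at least $c$ in the later one.

In a progressive automaton, a run of $P$ edges either is of this kind, or passes
through a state with $I(s)\supseteq(M,\infty)$. At the first such state, the
delay exceeds $M$ with probability at least $1/C$.
\end{proof}

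\section{When is fairness almost-sure?}\label{sec:fair}

Until Theorem~\ref{thm:fair}, we fix a non-resonant automaton $\A$ with integer
constants, delimited by sets $\Lo$ and $\Up$ that have no resonance.

If a typical state had $\lambda(I(s))=0$, some component of $I(s)$ would be a
point. This would give $u-v(x)=l-v(y)$ with $u\in\Up$ and $l\in\Lo\cup\{0\}$.
Then $v(x)-v(y)$ is rational, hence zero, and $u=l$ is a resonance. So, almost
surely, a run from a typical state visits only typical states and takes only
thick edges.

\subsection{Ties die out}
The following deterministic lemma is the core of the proof. It is where the
arithmetic of the constants enters.

\begin{lem}\label{lem:ties}
Let $0<\varepsilon<1/N_k$, and consider a finite run from any state. Call an
event \emph{tight} if the state $s$ just before it has
$\lambda(I(s))<\varepsilon$, and \emph{free} otherwise. Assume that every free
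event $i$ satisfies $\|t_i-t_p\|>(2k+2)\varepsilon$ for all earlier points $p$,
initial points included. Then every tight event occurs at time at most
$(2k+1)M$.
\end{lem}

\begin{proof}
The delay of a tight event $i$ lies in a component of the closure of $I(s)$ of
length less than $\varepsilon$. Its two ends provide earlier points $a(i)$ and
$b(i)$, the \emph{upper} and \emph{lower parent} of $i$, and labels
$u(i)\in\Up$ and $l(i)\in\Lo\cup\{0\}$, such that
\begin{equation}\label{eq:tie}
t_{b(i)}+l(i)\;\le\;t_i\;\le\;t_{a(i)}+u(i)\;<\;t_{b(i)}+l(i)+\varepsilon .
\end{equation}
If the left end is the delay $0$, we take $b(i)=i-1$ and $l(i)=0$.

We show by induction on the tight event $i$ that neither parent of $i$ is free,
and that the chain of upper parents leads from $i$ to an initial point in at most
$2k+1$ steps. This suffices, since each step accounts for at most $M$ time
units.

\smallskip\emph{The parents are not free.}
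By~\eqref{eq:tie}, $\|t_{a(i)}-t_{b(i)}\|<\varepsilon$. So the parents are not
two distinct free events. They are not the same point, since then $u(i)=l(i)$
would be a resonance. By induction, every earlier tight event is within
$(2k+1)\varepsilon$ of an initial point modulo~$1$. If exactly one parent were
free, it would be within $(2k+2)\varepsilon$ of an initial point, which is
excluded.

\smallskip\emph{A potential.}
Form a graph on the initial points and the tight events $j\le i$. It has an
\emph{upper arc} $a(j)\to j$ with label $u(j)$ and charge $+1$. It has a
\emph{lower arc} $b(j)\to j$ with label $l(j)$, whose charge is $-1$ if $l(j)>0$
and $0$ otherwise. An arc traversed backwards counts with the opposite label and
charge.

Consider a closed walk of at most $N_k$ arcs. By~\eqref{eq:tie}, the sum of its
labels is an integer of absolute value less than $N_k\varepsilon<1$, so it is
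zero. Write this as $\sum a_u u=\sum b_l l$. The total charge of the walk is
$\sum a_u+\sum b_l$, which is zero because there is no resonance.

The upper arcs form $k+1$ trees rooted at the initial points, of depth at most
$2k+2$. Contract each tree to a vertex. A simple cycle of the resulting
multigraph has at most $k+1$ lower arcs. It lifts to a closed walk of at most
$(k+1)(1+2(2k+2))=N_k$ arcs, which has charge zero. Hence all closed walks have
charge zero. So there is an integer function $W$ on the vertices with
\[
W(a(j))=W(j)-1,\qquad W(b(j))\in\{W(j),\,W(j)+1\}.
\]

\smallskip\emph{Counting.}
We claim that if $w$ and $w+1$ are values of $W$, then one of them is the value
of an initial point. Otherwise, take the first event $j$ with
$W(j)\in\{w,w+1\}$. If $W(j)=w+1$, its upper parent has value $w$. If $W(j)=w$,
its lower parent has value $w$ or $w+1$. Both cases are impossible.

Suppose the chain of upper parents of $i$ has $d$ steps. Its values are
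$w_0,w_0+1,\dots,w_0+d$, where $w_0$ is the value of its root. Each of the
$\lfloor d/2\rfloor$ pairs $\{w_0+1,w_0+2\},\{w_0+3,w_0+4\},\dots$ contains the
value of another initial point. Thus $\lfloor d/2\rfloor\le k$, that is,
$d\le2k+1$.
\end{proof}

\subsection{Events fall in general position}
The hypothesis of Lemma~\ref{lem:ties} asks for a clear difference of scale
between tight and free events. We choose $\varepsilon$ after seeing the run.

\begin{prop}\label{prop:sep}
Assume that $\A$ has a bounded rate, and let $D\ge1$ be an integer. There are
$H\in\mathbb{N}$ and $\eta>0$ such that, from every reachable typical state, the
following holds with probability at least $1/2$. For some $n\le H$ we have
$t_n>D$, and any two distinct events $i,j\le n$ with times in $[t_n-D,t_n]$
satisfy $\|t_i-t_j\|\ge\eta$.
\end{prop}

\begin{proof}
Let $T=(2k+1)M+D$. By the bounded rate and the Markov property, there is $H$
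such that $\Prob_s(t_H\le T)\le1/4$ for all reachable typical $s$.

Let $\lambda_i=\min(1,\lambda(I(s_{i-1})))$, where $s_{i-1}$ is the state before
event $i$, and let $\theta>0$. Call event $i\le H$ \emph{badly placed} if
$\tau_i\le D$ and $\|t_i-t_p\|\le\theta\lambda_i$ for some earlier point $p$.
Given the past, the delays that cause this have measure at most
$2\theta\lambda_iD(k+H)$. By regularity their probability is at most
$2\theta CD(k+H)$. Choose $\theta<1/N_k$ with $2\theta CD(k+H)H\le1/4$. With
probability at least $1/2$, we have $t_H>T$ and none of the first $H$ events is
badly placed. Fix such a run.

If $\tau_n>D$ for some $n\le H$, then $n$ is the only event up to $n$ in
$[t_n-D,t_n]$, and we are done. Otherwise, consider the $H+1$ disjoint intervals
$[\theta^{2j+2},\theta^{2j})$ for $0\le j\le H$. One of them contains none of
$\lambda_1,\dots,\lambda_H$. Let $\varepsilon=\theta^{2j+2}$ be its left end. A
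free event has $\lambda_i\ge\theta^{2j}$. Modulo $1$, its distance from all
earlier points therefore exceeds
$\theta^{2j+1}=\varepsilon/\theta>(2k+2)\varepsilon$. So Lemma~\ref{lem:ties}
applies. As $t_H-D>(2k+1)M$, all events in $[t_H-D,t_H]$ are free. We take $n=H$
and $\eta=\theta^{2H+1}$.
\end{proof}

\subsection{The fairness theorem}
\begin{thm}\label{thm:fair}
Let $\A$ be non-resonant with a bounded rate, and let $\B$ be a specification.
\begin{enumerate}[label=(\alph*),nosep]
\item Almost surely, the thick edges that a run of $\A\ltimes\B$ takes infinitely
often are exactly the edges of a BSCC. In particular, almost all runs are fair.
\item Every reachable BSCC is reached with positive probability.
\end{enumerate}
Hence $\B$ holds almost surely if and only if all reachable BSCCs are accepting.
\end{thm}

\begin{proof}
Choose the time unit so that the constants of both automata are integers bounded
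by $M$. This preserves the hypotheses. Call a state of the product
\emph{$\eta$-separated} if any two numbers among $0$ and its clock values that
are at most $M$ are equal, or at distance at least $\eta$ modulo~$1$.

Apply Proposition~\ref{prop:sep} to $\A$ with $D=M$. At the position $n$ that it
provides, every clock of $\A$ or $\B$ with value at most $M$ was reset by an
event in $[t_n-M,t_n]$. So the state is $\eta$-separated. By the Markov property,
almost every run visits $\eta$-separated states infinitely often.

Take an $\eta$-separated state, with $\eta\le1$, and a thick edge leaving its
region, with interval of delays $J$. If $J$ is bounded, its length is at least
$\eta$, and every delay in its middle third leads to an $\eta/3$-separated
state. If $J$ is unbounded, the same holds for every delay in $(M,M+1)$. By
regularity, the probability of taking the edge with such a delay is at least a
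constant times $\eta$. By induction, each finite thick path is followed with
probability bounded away from zero, uniformly over the $\eta$-separated states of
its first region. Since $s_0$ is $1$-separated, (b) follows.

By L\'evy's zero-one law, the following holds almost surely for every region $q$
and every finite thick path from $q$: if the run is infinitely often in an
$\eta$-separated state of $q$, then it follows that path infinitely often. Almost
every run has such a region $q$. It then takes infinitely often every edge
reachable from $q$, and returns to $q$ after each. So these edges form a BSCC,
which proves~(a).
\end{proof}

Together with Proposition~\ref{prop:generic} and Lemma~\ref{lem:rate}, this gives
the following.

\begin{cor}\label{cor:fair}
Almost-sure fairness holds, also in the product with any specification,
\begin{enumerate}[label=(\roman*),nosep]
\item for a progressive automaton whose bounds avoid finitely many hyperplanes;
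\item for all but finitely many enlargements of a progressive automaton;
\item for $\A_{\delta,\eta}$, where $\A$ is \emph{any} automaton with integer
constants and $N_{k+1}\delta<\eta<1/N_{k+1}$.
\end{enumerate}
\end{cor}

\subsection{Both hypotheses are needed}
The unfair two-clock automaton of~\cite[Section~6]{BBB14} is strongly non-Zeno
and has uniform distributions. So non-resonance cannot be dropped from
Theorem~\ref{thm:fair}. The bound on the rate cannot be dropped either.

\begin{prop}\label{prop:creep}
There is a three-clock automaton $\A$ with integer constants such that, for every
rational $\delta\in(0,1/2)$, some regular distributions make $\A_\delta$ unfair
with positive probability.
\end{prop}

These automata are non-resonant for $\delta<1/N_3$. A fast loop creeps towards a
deadline, and in this way imitates a punctual guard with ever better precision.
The proof is in Appendix~\ref{app:creep}.

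\section{The robust semantics}\label{sec:robust}

Theorem~\ref{thm:fair} gives a verdict for each small enlargement. We now show
that these verdicts agree. In this section $\A$ is strongly non-Zeno, with
integer constants bounded by $M$, and we keep its time unit.

A \emph{strict run} of $\A_\delta$ is a finite run with positive delays that does
not enter the sink. We write $s\to^*_\delta s'$ if there is one from $s$ to $s'$.
A clock is \emph{small} in a state if its value is at most $M+1$. We write
$s\equiv s'$ if the two states have the same location and the same small clocks,
with the same values. Such states allow the same delays and edges, and their
successors are again related by $\equiv$.

\subsection{Long runs forget}
A \emph{rounding} of a strict run assigns an integer $z_p$ to each point $p$, so
that any two \emph{offsets} $t_p-z_p$ differ by less than $1-\delta$. A run with
$n<1/\delta$ points has a rounding, because modulo $1$ its times leave an empty
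arc of length at least $1/n$.

The integers $z_p$ are the times of a run of $\A$ with all guards closed. Indeed,
$t_q-t_p<u+\delta$ implies $z_q-z_p<u+1$, and lower bounds and the order of the
points are treated in the same way. Truncating clock values at $M+2$ turns this
integer run into a path through \emph{corner states}, which are the elements of
$L\times\{0,\dots,M+2\}^X$.

We fix the following numbers, where $P=(k+1)|L|$ as before:
\begin{gather*}
B=|L|(M+3)^k(k+1)^{k+1},\qquad a_0=1,\qquad m_j=PM(ka_j+3),\\
a_{j+1}=m_j+B+k+2,\qquad K=a_{k+1}.
\end{gather*}
The number $K$ has polynomially many bits. For a corner state $c$, define two
sets of states:
\begin{itemize}[nosep]
\item $s\in\Out_\delta(c)$ if $s$ starts a strict run of $K$ edges that has a
rounding ending in $c$;
\item $s'\in\In_\delta(c)$ if $s'$ ends a strict run of $K$ edges that has a
rounding starting in $c$.
\end{itemize}

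\begin{lem}\label{lem:forget}
Let $0<\delta<1$. If $s\in\Out_\delta(c)$ and $s'\in\In_\delta(c)$, then
$s\to^*_\delta s''$ for some $s''\equiv s'$.
\end{lem}

The point is that $K$ does not depend on $\delta$, although the run from $s$ to
$s''$ may be much longer than $1/\delta$. The proof finds in each of the two runs
a cycle that can be repeated without adding any constraint on $s$ or on $s'$.
Repeating these cycles accumulates enough slack to join the runs. The details are
in Appendix~\ref{app:forget}.

\subsection{Changing the enlargement}
For an integer $h\ge1$, write $(s,\delta)\approx_h(\tilde s,\tilde\delta)$ if the
two states have the same location and the same small clocks, and
\[
v(x)-v(y)-c-m\delta\qquad\text{and}\qquad
\tilde v(x)-\tilde v(y)-c-m\tilde\delta
\]
have the same sign, for all $x,y$ among $0$ and the small clocks, all
$c\in\mathbb{Z}$, and all integers $|m|\le h$. This relation is invariant under
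$\equiv$. Let $\gamma=3K+k+1$.

\begin{lem}\label{lem:transfer}
Let $0<\delta,\tilde\delta<1/(2\gamma h)$ and
$(s,\delta)\approx_{\gamma h}(\tilde s,\tilde\delta)$. If $s\to^*_\delta s'$,
then $\tilde s\to^*_{\tilde\delta}\tilde s'$ for some $\tilde s'$ with
$(s',\delta)\approx_h(\tilde s',\tilde\delta)$.
\end{lem}

\begin{proof}
Consider a fixed sequence of at most $3K$ edges. It has at most $\gamma$ points.
Each of the following requirements on their times is a finite system of
difference constraints, with bounds $c+m\delta$ where $c\in\mathbb{Z}$ and
$|m|\le h$:
\begin{itemize}[nosep]
\item the times form a strict run;
\item given integers form a rounding of a given part of the run;
\item the last state is $\approx_h$-equivalent to $(s',\delta)$.
\end{itemize}
For the third requirement, note that the numbers $c+m\delta$ are ordered in the
same way for $\delta$ and for $\tilde\delta$. We may also require the first state
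to be $\equiv$-equivalent to $s$. The small clocks of $s$ are then parameters,
and the other initial values are unknowns greater than $M+1$.

Such a system is solvable exactly when no simple cycle of constraints, and no
simple path between parameters, is violated. Each of these tests is a sign
condition of the above form with $|m|\le\gamma h$. So a system solvable for
$(s,\delta)$ is also solvable for $(\tilde s,\tilde\delta)$. This proves the
lemma for runs of fewer than $2K$ edges.

Cut a longer run into $n\ge1$ blocks of $2K$ edges and a remainder of fewer than
$2K$ edges. Each block has a rounding, since $\delta<1/\gamma$. Let $c_i$ be the
corner state in the middle of block $i$. Now cut the run at the middles of the
blocks instead. Apply the previous paragraph to each piece separately, keeping
the roundings of its half blocks. For $\tilde\delta$ we obtain:
\begin{itemize}[nosep]
\item a state of $\Out_{\tilde\delta}(c_1)$ that is $\equiv$-equivalent to
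$\tilde s$;
\item for each $i<n$, a state of
$\In_{\tilde\delta}(c_i)\cap\Out_{\tilde\delta}(c_{i+1})$;
\item a state of $\In_{\tilde\delta}(c_n)$ with a strict run to a state that is
$\approx_h$-equivalent to $(s',\delta)$.
\end{itemize}
Lemma~\ref{lem:forget} joins each of these states to the next, up to $\equiv$.
\end{proof}

\subsection{The verdict stabilises}
\begin{thm}\label{thm:robust}
Let $\A$ be strongly non-Zeno with integer constants, and let $\B$ be an untimed
specification. One can compute in polynomial time a rational $\delta_0>0$ such
that exactly one of the following holds.
\begin{enumerate}[label=(\alph*),nosep]
\item For all rational $\delta\in(0,\delta_0)$, all regular distributions and all
weights, $\A_\delta$ satisfies $\B$ with probability~$1$.
\item For all such choices, $\A_\delta$ satisfies $\B$ with probability less
than~$1$.
\end{enumerate}
\end{thm}

\begin{proof}
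The product with $\B$ is strongly non-Zeno and commutes with enlargement. We
therefore replace $\A$ by this product, and put $\delta_0=1/(4\gamma^3)$. This is
less than $1/N_k$, so Theorem~\ref{thm:fair} applies for every rational
$\delta<\delta_0$.

Let $G_\delta$ be the thick graph of $\A_\delta$ without the sink. A blocked
region is then a BSCC by itself. The \emph{type} of a region consists of its
location and of whether it is blocked. Acceptance of a run that gets blocked
depends only on the location where this happens. So the verdict is determined by
the answers to the following question, for all sets $S$ of types: is there a
reachable BSCC of $G_\delta$ whose set of types is $S$? We show that these
answers do not depend on $\delta$.

Call a family $(Q_\delta)$ of sets of regions \emph{$h$-stable} if, for rational
$\delta,\tilde\delta<1/(2h)$ and typical states with
$(s,\delta)\approx_h(\tilde s,\tilde\delta)$, we have $[s]\in Q_\delta$ if and
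only if $[\tilde s]\in Q_{\tilde\delta}$. Boolean operations preserve
$h$-stability. The regions of a given type form a $2$-stable family. Indeed,
whether an edge can be taken after some delay is decided by inequalities
$v(x)<u+\delta$ and $v(x)-v(y)<u-l+2\delta$ between small clocks.

Let $\Pre(Q)_\delta$ be the set of regions that can reach $Q_\delta$ in
$G_\delta$. We claim that if $Q$ is $h$-stable, then $\Pre(Q)$ is
$\gamma h$-stable. Let $s$ and $\tilde s$ be typical and
$\approx_{\gamma h}$-equivalent, with $[s]\in\Pre(Q)_\delta$. Following a thick
path gives $s\to^*_\delta s'$ with $s'$ typical and $[s']\in Q_\delta$.
Lemma~\ref{lem:transfer} gives a strict run from $\tilde s$ to a state
$\tilde s'$ that is $\approx_h$-equivalent to $s'$.

Perturb the delays of this run slightly, so that the time of each event differs
from those of all other points by irrational numbers. The run then follows thick
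edges and ends in a typical state. Since $s'$ is typical, the only sign
conditions that vanish at $s'$, and hence at $\tilde s'$, are equalities
$v(x)=v(y)$. In a strict run these depend only on the first state and on the
edges, so they survive the perturbation. The other sign conditions are open. The
last state is thus still $\approx_h$-equivalent to $s'$, and its region belongs
to $Q_{\tilde\delta}$. This proves the claim.

Let $Q^S$ consist of the regions from which the set of reachable types is exactly
$S$. By the claim, this family is $2\gamma$-stable. A BSCC whose set of types is
$S$ is reachable if and only if the initial region belongs to
\[
\Pre\bigl(\neg\,\Pre(\neg\,Q^S)\bigr).
\]
This family is $2\gamma^3$-stable. Finally,
$(s_0,\delta)\approx_{2\gamma^3}(s_0,\tilde\delta)$ for all
$\delta,\tilde\delta<\delta_0$.
\end{proof}

The \emph{robust almost-sure model-checking problem} asks whether (a) holds.

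\section{Decidability and complexity results}\label{sec:algo}

\begin{thm}\label{thm:main}
The following hold for any number of clocks.
\begin{enumerate}[label=(\roman*)]
\item For non-resonant automata with a bounded rate, and in particular for
non-resonant progressive automata, almost-sure model checking against timed
specifications or \LTL{} formulas is \PSPACE-complete. The answer is the same for
all weights and regular distributions that give a bounded rate.
\item For these automata, with standard distributions and rational weights, the
probability of a specification can be computed to any given precision.
\item For strongly non-Zeno automata, robust almost-sure model checking is
\PSPACE-complete for untimed specifications, and decidable for \LTL.
\end{enumerate}
The lower bounds already hold for reachability.
\end{thm}

\begin{proof}
(i) Regions have polynomial size, and thick edges can be recognised in polynomial
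space. So one can search for a reachable non-accepting BSCC in polynomial space,
which suffices by Theorem~\ref{thm:fair}.

For an \LTL{} formula, apply that theorem to an equivalent untimed specification.
The verdict is then that of any finite Markov chain whose graph is the thick
graph of $\A$. Almost-sure satisfaction of an \LTL{} formula by a finite chain
can be decided in space polynomial in the formula and polylogarithmic in the
chain~\cite{CY95}.

(ii) We use the two-sided scheme of~\cite{ABM07,BBBC18}. The delays that realise
a given finite thick path from $s_0$ form an open rational polyhedron. On it,
their joint density is a computable continuous function. So the probability of
the path can be approximated from below. Summing over paths, we approximate from
below the probability of reaching an accepting BSCC, and that of reaching a
non-accepting one. By Theorem~\ref{thm:fair}, the first is the probability of the
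specification, and the two add up to~$1$.

(iii) Compute $\delta_0$ and apply (i) to $\A_{\delta_0/2}$, which has polynomial
size. For \LTL, first translate the formula into an untimed specification.

The lower bounds are proved in Appendix~\ref{app:hard}.
\end{proof}

\section{Conclusion}
At a bounded transition rate, the thick graph of a stochastic timed automaton can
give a wrong answer only if the timing constants satisfy a short integer
relation. This makes almost-sure verification, and the approximation of
probabilities, possible for generic automata with many clocks and permanent
deadlines. For strongly non-Zeno automata, every small enlargement removes the
relations, and all small enlargements give the same verdict.

Two cases lie outside these results. One is the exact semantics of resonant
automata. The other is the robust semantics of automata with fast loops under a
deadline, where Proposition~\ref{prop:creep} shows that the thick graph does not
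suffice.

\appendix

\section{Details for Section~\ref{sec:fair}}\label{app:creep}

\begin{proof}[Proof of Proposition~\ref{prop:creep}]
The clocks are $x,y_0,y_1$, and the locations are $\ell_{\mathrm{in}}$ (initial),
$\ell_0$ and $\ell_1$. With $u=2+\delta$ and $l=3-\delta$, the edges of
$\A_\delta$ are as follows, for $i=0,1$.
\[
\begin{array}{llll}
\text{start:}&\ell_{\mathrm{in}}\to\ell_0 & y_0<u & x:=0\\
\text{loop:}&\ell_i\to\ell_i & y_i<u & y_{1-i}:=0\\
\text{exit:}&\ell_i\to\ell_{1-i} & y_i>l\wedge x<u & x:=0
\end{array}
\]
Note that $u<l<2u$. The first delay is uniform. In $\ell_i$ the density is
proportional to $1$ on the delays that enable the loop, and to $\kappa=1/25$ on
those that enable the exit. These distributions are regular.

A \emph{round} starts each time $\ell_i$ is entered with $x=0$. Let $v$ be the
value of $y_i$ at that moment, and put $g=u-l+v$ and $c=2u-l$. Suppose that
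$0<g<c$. The loop remains enabled for $c-g$ time units. The exit is enabled in a
later window of length $g$, which the loops do not move.

When $h$ time units remain for the loop, the exit is taken with probability
$\kappa g/(h+\kappa g)$. Otherwise $h$ is replaced by a uniform value in $(0,h)$.
The round \emph{fails} if it takes no loop. This has probability
$\kappa g/(c-g+\kappa g)\le g/c$.

Let $h^*$ be the value of $h$ when the exit is chosen. Fix $y>0$, and let $F(h)$
be the probability that $h^*<y$, starting from $h$. Then $F(h)=1$ for $h<y$, and
\[
F(h)=\frac{1}{h+\kappa g}\Bigl(y+\int_y^hF\Bigr)\qquad\text{for }h\ge y .
\]
The unique bounded solution of this Volterra equation is the constant
$y/(y+\kappa g)$. Hence
\[
\mathbb{E}\sqrt{h^*}\;\le\;\int_0^\infty\frac{\kappa g}{w^2+\kappa g}\,dw
\;=\;\frac{\pi}{10}\sqrt g .
\]

If the round does not fail, the next round has parameter $g'=h^*+Vg\in(0,c)$,
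where the uniform variable $V\in(0,1)$ is the position of the exit in its window.
Since $\mathbb{E}\sqrt V=2/3$,
\[
\mathbb{E}\bigl[\sqrt{g'}\,;\ \text{no failure}\bigr]\le\vartheta\sqrt g,
\qquad\text{where }\vartheta=\frac23+\frac{\pi}{10}<1 .
\]
Using $g/c\le\sqrt{g/c}$ and summing over the rounds, the probability that some
round fails is at most $\sqrt{g_0/c}\,/(1-\vartheta)$, where $g_0$ is the
parameter of the first round.

With positive probability, the first delay makes $g_0$ positive and this bound
less than~$1$. So, with positive probability, no round ever fails. On such a run,
the exit gives a thick edge at the start of every round, but it is never taken
from a state with $x=0$. There are finitely many thick edges, so the run is
unfair.
\end{proof}

\section{Details for Section~\ref{sec:robust}}\label{app:forget}

\begin{proof}[Proof of Lemma~\ref{lem:forget}]
A \emph{corner path} is a path through corner states whose steps are labelled by
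an integer delay and an edge, and which respects the closed guards of $\A$. By
Lemma~\ref{lem:rate}, any $P$ consecutive steps last at least one time unit. In
particular, every cycle has positive duration.

\smallskip\emph{The constraints on offsets.}
Take a corner path with integer times $z$. We define weighted arcs between its
points, where an arc $p\to q$ of weight $\omega$ stands for the constraint
$f(q)-f(p)<\omega$. Let $r$ be the reset point of a clock tested at event $i$.
\begin{itemize}[nosep]
\item If an upper bound holds with equality, add $r\to i$ with weight $\delta$.
\item If a positive lower bound holds with equality, add $i\to r$ with weight
$\delta$.
\end{itemize}
Moreover, whenever $z_i=z_{i-1}$, add $i\to i-1$ with weight $0$.

The offsets of a rounded strict run satisfy these constraints. Conversely, if $f$
satisfies them and any two of its values differ by less than $1$, then $z+f$ is a
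strict run. Indeed, the integer times satisfy every other requirement with a
margin of at least $1$.

Every cycle of arcs has positive weight, since arcs of weight $0$ go backwards.
Also:
\begin{itemize}[nosep]
\item[$(*)$] a path of arcs that visits $p$ and $q$ has weight at least
$\delta\,|z_p-z_q|/M$.
\end{itemize}

Let $\rho$ and $\rho'$ be rounded runs witnessing $s\in\Out_\delta(c)$ and
$s'\in\In_\delta(c)$. After translating time in each of them, their offsets $f$
lie in $[0,1-\delta)$. The \emph{reference points} at position $i$ are the point
$i$ and the $k$ reset points at that position.

\smallskip\emph{Step 1: a cycle in $\rho$.}
Sort the offsets of the $k+1$ initial points. There are at most $k$ gaps between
consecutive ones. So, for some $j\in\{0,\dots,k\}$, no gap has length in
$(a_j\delta,a_{j+1}\delta]$. Call a gap \emph{wide} if it is longer than
$a_{j+1}\delta$.

The first $m_j+B$ steps involve fewer than $a_{j+1}$ points. Hence each wide gap
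contains an open interval of length $\delta$ that avoids all their offsets.
Choose one such interval in each wide gap. The \emph{colour} of a point is the
number of chosen intervals below its offset, and lies in $\{0,\dots,k\}$. No arc
of these steps leads to a higher colour, because it would have to jump over an
interval of length $\delta$. Moreover, for initial points $p$ and $q$,
\begin{equation}\label{eq:colour}
\operatorname{colour}(q)\le\operatorname{colour}(p)
\quad\Longrightarrow\quad f(q)-f(p)\le ka_j\delta .
\end{equation}

Among the $B+1$ positions $m_j,\dots,m_j+B$, two have the same corner state and
the same colours for their reference points. They split the corner path of $\rho$
as $\alpha\beta\xi$, where $\beta$ is a non-empty cycle. For any $n\ge1$, colour
the events of each copy of $\beta$ in $\alpha\beta^n$ like those of the original.
By the choice of the two positions, it is still true that no arc leads to a
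higher colour.

We claim that every non-empty path of arcs in $\alpha\beta^n$, from an initial
point $p$ to an initial point $q$, has weight greater than $f(q)-f(p)$. If the
path stays in $\alpha$, this holds because the offsets of $\rho$ satisfy its
constraints. Otherwise it visits an event after $\alpha$. As $\alpha$ lasts at
least $M(ka_j+3)$, its weight exceeds $ka_j\delta$ by $(*)$. Colours do not
increase along it, so \eqref{eq:colour} proves the claim.

\smallskip\emph{Step 2: a cycle in $\rho'$.}
The \emph{final points} of $\rho'$ are its last event and the last reset points
of the clocks whose final corner value is at most $M+1$. There are at most $k+1$
of them. Choose $j$ from the gaps between their offsets, as in Step~1. Colour the
points involved in the last $m_j+B$ steps in the same way, so that
\eqref{eq:colour} holds for final points. Among the positions
$K-m_j-B,\dots,K-m_j$, two have the same corner state and the same reference
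colours. They split the corner path of $\rho'$ as $\xi'\beta'\alpha'$.

The suffix $\alpha'$ lasts at least $M(ka_j+3)$. So the final points are events
of $\alpha'$, and their integer times exceed that of the start of $\alpha'$ by
more than $Mka_j$. Now consider any corner path that ends with
$\beta'^n\alpha'$. Every non-empty path of arcs from a final point $p$ to a final
point $q$, visiting only events of $\beta'^n\alpha'$, has weight greater than
$f(q)-f(p)$. Indeed, either it stays among the events of $\alpha'$, where the
offsets of $\rho'$ satisfy its constraints, or its weight exceeds $ka_j\delta$
and colours do not increase along it.

\smallskip\emph{Step 3: joining the runs.}
Choose $n$ such that $\beta^n$ and $\beta'^n$ both last at least $M/\delta$. Since
$\xi$ ends in $c$ and $\xi'$ starts in $c$, the concatenation
\[
\alpha\,\beta^n\,\xi\,\xi'\,\beta'^n\,\alpha'
\]
is a corner path. Give its initial points their integer times and offsets from
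$\rho$, and give its final points their offsets from $\rho'$.

A finite system of strict difference constraints with some prescribed values is
solvable if all cycles have positive weight, and every non-empty path from a
prescribed point $p$ to a prescribed point $q$ has weight greater than
$f(q)-f(p)$. We check the second condition. A path that visits points on both
sides of $\beta^n$, or on both sides of $\beta'^n$, has weight at least $1$ by
$(*)$. This is more than any difference of prescribed values. Any other path
either joins initial points within $\alpha\beta^n$, or joins final points within
the events of $\beta'^n\alpha'$. These are the cases of Steps 1 and~2.

So a solution exists. Compose it with a strictly increasing $1$-Lipschitz map
that fixes $[0,1-\delta]$ pointwise and has values in
$(-\delta/2,\,1-\delta/2)$. This preserves the constraints and the prescribed
values, and yields a strict run from $s$. At its end, the clocks with corner value
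at most $M+1$ have the same values as in $s'$. All other clocks exceed $M+1$ in
both states. The last state is therefore $\equiv$-equivalent to $s'$.
\end{proof}

\section{Details for Section~\ref{sec:algo}}\label{app:hard}

We reduce from acceptance by a deterministic Turing machine that uses $n\ge3$
cells over the alphabet $\{a,b\}$, which is \PSPACE-hard. The encoding of cells
by clocks is the usual one, with margins added.

The clocks are $y,x_1,\dots,x_n$. Every edge tests $y=1$ and resets $y$, so the
automaton is strongly non-Zeno. It visits the cells cyclically, one per edge. Its
location stores the current cell, the state of the machine and the position of
the head. On a visit to cell $j$, it reads $a$ with the guard $x_j\le n+1$, and
$b$ with the guard $x_j\ge n+2$. It writes $a$ by resetting $x_j$, and $b$ by
leaving $x_j$ alone. The first sweep does nothing and the second writes the input,
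both without reading. Each later sweep simulates one step of the machine, and
halting locations loop forever.

Let $\delta\le1/(4n)$. When cell $j$ is read in $\A_\delta$, we have $x_j<n+1/4$
if it holds $a$, and $x_j>2n-1/2\ge n+5/2$ if it holds $b$. So only the correct
edge is enabled, and every run simulates the machine faithfully. An accepting
location is reached with probability $1$ if the machine accepts, and with
probability $0$ otherwise. This proves the lower bound in
Theorem~\ref{thm:main}(iii). Taking $\delta=1/(4n+N_{n+1})$, for which
$\A_\delta$ is non-resonant, proves the lower bound in~(i).

\end{document}
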